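\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hs}{\dot H^s}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nr}[1]{[\![#1]\!]}

\title[A sharp test for fractional integration by parts]{The fractional Laplacian in weighted $L^p$ spaces: a sharp integral test for integration by parts and self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

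\begin{document}

\begin{abstract}
Let $d\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. We study the integration-by-parts formulas for $(-\Delta)^s$ on functions in $L^p(\R^d;\rho\,dx)$ whose fractional Laplacian lies in the dual weighted space. For a class of weights containing all locally integrable Muckenhoupt, radially monotone and power-type weights, the formulas hold if and only if $\int\omega^p\rho=\infty$, where $\omega$ behaves like $1$, $\log|x|$ or $|x|^{2s-d}$ according as $d>2s$, $d=2s$ or $d<2s$. For $\rho\approx|x|^{-\gamma}$ at infinity the condition reads $\gamma\le d+p(2s-d)_+$. This settles the range left open by Muratori and removes his restrictions on $p$ and on the power at the origin. We also compute the deficiency indices of $\rho^{-1}(-\Delta)^s$. For arbitrary weights the test is false, but the formulas always hold on a subspace whose codimension is bounded in terms of $d$ and $s$.
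\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $s\in(0,1)$. The fractional Laplacian $\cL:=(-\Delta)^s$ acts on $\phi\in\cD:=C_c^\infty(\R^d)$ by
\[
\cL\phi(x)=p.v.\int(\phi(x)-\phi(y))\,K(x-y)\,dy,\qquad K(z):=C_{d,s}|z|^{-d-2s},
\]
with the usual normalising constant. Test functions satisfy the \emph{integration-by-parts formulas}
\begin{equation}\label{ibp}
\cE(v,w):=\frac12\iint(v(x)-v(y))(w(x)-w(y))K(x-y)\,dx\,dy=\int v\,\cL w=\int w\,\cL v .
\end{equation}
The last two integrals still converge when $v,w$ belong to a weighted space $L^p_\rho$ and $\cL v,\cL w$ belong to its dual. Whether \eqref{ibp} survives in this setting matters for uniqueness in the weighted fractional porous medium equation \cite{GMP}. For $p=2$ it decides whether $\rho^{-1}\cL$ is self-adjoint.

\medskip
The question was studied by Muratori \cite{M} for weights such that
\begin{equation}\label{power}
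\rho(x)\approx|x|^{-\gamma_0}\ \text{ in }B_1,\qquad \rho(x)\approx|x|^{-\gamma}\ \text{ in }B_1^c .
\end{equation}
He assumed $0\le\gamma_0<d$ and $p\ge2$, together with $p\le 2d/(d-2s)$ if $d>2s$. He proved \eqref{ibp} for $0\le\gamma\le\max\{d,\,d-\frac p2(d-2s)\}$ and disproved it for $d>2s$ and $d<\gamma\le d+ps$. The range
\begin{equation}\label{open}
d=1,\qquad \tfrac12\le s<1,\qquad 1+\tfrac p2(2s-1)<\gamma\le1+ps
\end{equation}
was left open \cite[Remark 1.4]{M}.

We show that the threshold in \eqref{open} is $\gamma=1+p(2s-1)$. This is a special case of an integral test, valid for all $d$, $s$, $p$ and for weights that need not be close to any power. The test rests on a statement in which no weight appears: a function $v$ with $v\cL v\in L^1$ belongs to $\Hs$ exactly when its averages are of smaller order than a certain function $\omega$. We prove this with a monotonicity formula, which replaces the mollification, cut-off and potential arguments of \cite{M}. We then examine weights subject to no structural hypothesis. The test fails for them, but we prove that the obstruction to \eqref{ibp} is always finite dimensional.

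\medskip
To our knowledge \cite{M} is the best earlier result on this problem. Uniqueness in weighted Lebesgue spaces for fractional equations with a density is studied in \cite{PV,MP}. Isomorphism and density theorems for $\cL$, with unweighted $L^p$ data and solutions in weighted spaces, were obtained recently in \cite{LOW}. For $d=1$ and $s\ge\frac12$, D\"oring and Kyprianou \cite{DK} showed that the time-changed stable process can enter from infinity exactly when $\int\omega\rho<\infty$; this is our integral with $p=1$. For $p=2$ our test is the analogue of the classical limit-point condition $\int x^2\rho=\infty$ for a string.

Several tools are adapted from elsewhere. Lemma \ref{l:BB} follows the truncation argument of Brezis and Browder \cite{BB}. Lemma \ref{l:kato} is the Kato--C\'ordoba--C\'ordoba inequality \cite{CC} with its remainder retained. Expanding a nonlocal tail modulo polynomials is an idea found in \cite{DSV}. The volume count in Section \ref{s:arb} is modelled on the dimension bounds for harmonic functions in \cite{CM,Kl}. The use of constants and potentials as counterexamples for $d>2s$ comes from \cite{M}.

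\subsection{Notations and basic definitions}
We write $B_r$ for the ball of radius $r$ centred at the origin, $A_k:=B_{2^{k+1}}\setminus B_{2^k}$, and $\fint$ for averages. Let $\cT$ be the space of functions with $\int|v|(1+|x|)^{-d-2s}<\infty$. For $v\in\cT$, the distribution $\cL v$ is given by $\phi\mapsto\int v\cL\phi$. We set
\[
\cV:=\{v\in\cT:\ \cL v\in L^1_\loc\},\qquad I(v):=\int|v\,\cL v|,\qquad \cE(v):=\cE(v,v).
\]
The space $\Hs$ consists of the $v\in L^1_\loc$ with $\cE(v)<\infty$, subject to $v\in L^{2d/(d-2s)}$ if $d>2s$. This is the usual realisation of the completion of $\cD$, up to constants if $d\le2s$ \cite{BGV}. In particular, $\cE(v,w)=\int(-\Delta)^{s/2}v\,(-\Delta)^{s/2}w$ on $\Hs$.

A \emph{weight} is a measurable function with $0<\rho<\infty$ a.e. Throughout, $p\in(1,\infty)$, $p':=p/(p-1)$, $\rho':=\rho^{1-p'}$ and $L^p_\rho:=L^p(\R^d;\rho\,dx)$.

\begin{den}
We set
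\[
X=X_{p,s,\rho}:=\{v\in\cV\cap L^p_\rho:\ \cL v\in L^{p'}_{\rho'}\},\qquad X^0:=X\cap\Hs .
\]
We say that \eqref{ibp} \emph{holds in} $X$ if $X=X^0$ and \eqref{ibp} is true for all $v,w\in X$.
\end{den}
For the weights of \cite{M}, $X$ is the space defined there. By H\"older's inequality, $w\cL v\in L^1$ for all $v,w\in X$. Let
\[
\omega(R):=\begin{cases}1&\text{if }d>2s,\\ \log(2+R)&\text{if }d=2s,\\ (1+R)^{2s-d}&\text{if }d<2s,\end{cases}
\]
and write $\omega(x):=\omega(|x|)$. We call $v\in L^1_\loc$ \emph{negligible} if $\fint_{B_R}|v|=o(\omega(R))$ as $R\to\infty$. Our integral test is
\begin{equation}\label{D}\tag{D}
\int_{B_R^c}\omega^p\rho=\infty\qquad\text{for every }R>0 .
\end{equation}
Our structural hypothesis is that, for at least one $\sigma\in\{1,-1\}$,
\begin{equation}\label{H}\tag{H}
\limsup_{k\to\infty}\ \Big(\fint_{A_{k+\sigma}}\rho\Big)\Big(\fint_{A_k}\rho'\Big)^{p-1}<\infty .
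\end{equation}
This is a one-sided Muckenhoupt condition in the spirit of \cite{S}, tested only on large dyadic annuli. It holds for $A_p$ weights and for radially monotone weights ($\sigma=1$ if $\rho$ is nonincreasing, $\sigma=-1$ if it is nondecreasing). It is preserved when $\rho$ is multiplied by a function comparable to a power of $|x|$, or is changed arbitrarily on a bounded set.

\subsection{Statement of the main results}

\begin{thm}\label{t:main}
Let $d\ge1$, $s\in(0,1)$, $p\in(1,\infty)$, and let $\rho$ be a weight.
\begin{enumerate}[(i)]
\item If \eqref{H} and \eqref{D} are satisfied, then \eqref{ibp} holds in $X$.
\item If \eqref{D} is not satisfied and one of $\rho,\rho'$ is locally integrable, then there is $W\in X\setminus X^0$ with $\cE(W)\ne\int W\cL W$.
\end{enumerate}
In particular, if $\rho$ satisfies \eqref{power} with any $\gamma_0,\gamma\in\R$, then \eqref{ibp} holds in $X$ if and only if $\gamma\le d+p(2s-d)_+$.
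\end{thm}

The weight-free statement behind Theorem \ref{t:main} involves the signed tail of $v\in\cT$ and an associated size:
\[
\tau_Rv(x):=\int_{B_{4R}^c}v(y)K(x-y)\,dy,\qquad \cM(v,R):=R^{-d}\int_{B_{4R}}|v|+R^{2s}\sup_{B_{3R}}|\tau_Rv| .
\]

\begin{thm}\label{t:free}
Let $v\in\cV$ with $I(v)<\infty$. The following are equivalent:
\begin{enumerate}[(a)]
\item $v\in\Hs$;
\item $v$ is negligible;
\item $\liminf_{R\to\infty}\cM(v,R)/\omega(R)=0$.
\end{enumerate}
If they hold, then $\cE(v,w)=\int w\cL v$ for every $w\in\Hs$ with $w\cL v\in L^1$.
\end{thm}

Hence \eqref{ibp} is always true on $X^0$, and its failure in $X$ is measured by
\[
n(\rho):=\dim X/X^0 .
\]

\begin{thm}\label{t:codim}
There is $n_0=n_0(d,s)<\infty$ such that $n(\rho)\le n_0$ for every $p$ and every weight $\rho$. If $\rho\in L^1_\loc$ satisfies \eqref{H}, then
\[
n(\rho)=\begin{cases}0&\text{if \eqref{D} holds},\\ d+1&\text{if }s>\frac12\text{ and }\int|x|^p\rho<\infty,\\ 1&\text{otherwise}.\end{cases}
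\]
\end{thm}

The last theorem does not require \eqref{H}. We only assume
\begin{equation}\label{S}
\rho\in L^1_\loc,\qquad\int\rho'\,(1+|x|)^{-(d+2s)p'}<\infty ,
\end{equation}
which gives $\cD\subset X$, $L^p_\rho\subset\cT$ and $L^{p'}_{\rho'}\subset L^1_\loc$.

\begin{thm}\label{t:op}
Let $\rho$ satisfy \eqref{S}. Then \eqref{ibp} holds in $X$ if and only if $h=0$ is the only solution in $L^p_\rho$ of
\begin{equation}\label{liou}
\cL h+\rho|h|^{p-2}h=0 .
\end{equation}
Let moreover $p=2$, and let $A:=\rho^{-1}\cL$ act in $L^2_\rho$ with domain $X$. Then $A|_{X^0}$ is the self-adjoint operator associated with the Dirichlet form $\cE$ on $L^2_\rho\cap\Hs$, and both deficiency indices of $A|_\cD$ equal $n(\rho)$. In particular they are finite. The operator $A$ is self-adjoint if and only if $n(\rho)=0$, and under \eqref{H} this is equivalent to \eqref{D}.
\end{thm}

For example, let $\rho$ satisfy \eqref{power} with $|\gamma_0|<d$ and $\gamma<d+4s$. The deficiency indices are $0$ if $\gamma\le\max\{d,4s-d\}$, they are $d+1$ if $\gamma>d+2$, and they are $1$ in between.

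\begin{oss}
Hypothesis \eqref{H} cannot be dropped from Theorem \ref{t:main}(i), for any $d$, $s$, $p$: see Proposition \ref{p:cex}. Without it, our only necessary and sufficient condition is the implicit one in Theorem \ref{t:op}. We have not determined the best value of $n_0$.
\end{oss}

\subsection{Organization of the paper}
Section \ref{s:free} contains the monotonicity formula and the proof of Theorem \ref{t:free}. In Section \ref{s:tail} we estimate $\cM$ by averages on annuli. The two parts of Theorem \ref{t:main} are proved in Sections \ref{s:div} and \ref{s:conv}; the latter also computes $n(\rho)$. Section \ref{s:arb} treats arbitrary weights and self-adjointness.

\section{Finite energy without weights}\label{s:free}

Fix a radial, nonincreasing $\xi\in\cD$ with $\xi=1$ in $B_1$ and $\xi=0$ outside $B_2$, and put $\xi_r:=\xi(\cdot/r)$. For $\delta>0$ let
\[
T_\delta(t):=\max\{-\delta,\min\{t,\delta\}\},\qquad\Phi_\delta(t):=\int_0^tT_\delta ,
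\]
so that $\Phi_\delta\ge0$ and $\delta|t|-\delta^2/2\le\Phi_\delta(t)\le\delta|t|$. We denote by $\cE_r(u)$ the integral defining $\cE(u)$, restricted to $B_r\times B_r$. We shall use the Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{L^q(B_1)}^2\le C\big(\cE_1(u)+\|u\|^2_{L^2(B_1)}\big),
\end{equation}
where $q=2d/(d-2s)$ if $d>2s$ and $q=4$ otherwise, and the compactness of the embedding $H^s(B_1)\subset L^1(B_1)$ \cite[Sections 6, 7]{NPV}. In this section $c,C>0$ depend only on $d$ and $s$, unless they visibly depend on a fixed function.

The function $\omega$ is nondecreasing, and for $t,R\ge1$ it satisfies
\begin{equation}\label{om}
\omega(2R)\le2\omega(R),\qquad\omega(tR)\le Ct^s\omega(R),\qquad R^{s-d/2}=o(\omega(R)).
\end{equation}
Set $\omega_k:=\omega(2^k)$ and $a_k=a_k(v):=\fint_{A_k}|v|$. Then $v\in L^1_\loc$ is negligible if and only if $a_k=o(\omega_k)$. By \eqref{om}, a negligible $v$ lies in $\cT$ and satisfies
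\begin{equation}\label{bc}
\cM(v,R)\le C\sum_{j\ge2}2^{-2sj}\fint_{B_{2^jR}}|v|=o(\omega(R)).
\end{equation}

\begin{lem}\label{l:BB}
Every $v\in\Hs$ is negligible. If $v\in\Hs\cap\cV$, $w\in\Hs$ and $w\cL v\in L^1$, then $\cE(v,w)=\int w\cL v$.
\end{lem}
\begin{proof}
For $d>2s$ the first claim follows from H\"older's inequality. For $d\le2s$ we have
\[
a_{k+1}-a_k\le\fint_{A_k}\fint_{A_{k+1}}|v(x)-v(y)|\,dx\,dy\le C2^{k(s-d/2)}e_k,\qquad\sum_ke_k^2\le2\cE(v),
\]
where $e_k^2$ is the integral of $(v(x)-v(y))^2K(x-y)$ over $A_k\times A_{k+1}$. Thus $a_k=O(\sqrt k)$ if $d=2s$ and $a_k=O(2^{k(s-d/2)})$ if $d<2s$. In both cases $a_k=o(\omega_k)$.

The identity holds for $w\in\cD$, by truncating $K$ and symmetrising. It extends to bounded, compactly supported $w\in\Hs$, whose mollifications converge in energy and boundedly a.e. For general $w$ put $w_R:=\xi_RT_\delta(w)$. Then
\[
\cE(w_R)\le2\cE(w)+R^{-2s}\int T_\delta(w(y))^2\,l(y/R)\,dy,\qquad l(y):=\int(\xi(x)-\xi(y))^2K(x-y)\,dx ,
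\]
and $l\in L^1\cap L^\infty$. The last term is at most $\delta^2R^{d-2s}\|l\|_1$, and if $d>2s$ it is also at most $\|w\|^2_{2d/(d-2s)}\|l\|_{d/(2s)}$. So $\cE(w_R)$ is bounded as $R\to\infty$. The differences $w_R(x)-w_R(y)$ converge a.e., hence weakly in $L^2(K(x-y)\,dx\,dy)$. Since $|w_R|\le|w|$, we obtain $\cE(v,T_\delta w)=\int T_\delta(w)\cL v$. Let $\delta\to\infty$ and use dominated convergence.
\end{proof}

\begin{lem}\label{l:kato}
Let $v\in\cV$, $0<r\le R$, $\delta>0$ and $z:=v\mathbf 1_{B_{4R}}$. Then
\begin{equation}\label{kato}
\int\Phi_\delta(z)\,\cL\xi_r+\cE_r(T_\delta v)\le I(v)+C\delta r^d\sup_{B_{3R}}|\tau_Rv| .
\end{equation}
\end{lem}
\begin{proof}
In $B_{4R}$ we have $\cL z=g:=\cL v+\tau_Rv$. Since $0\le\Phi_\delta''\le1$,
\[
\Phi_\delta(a)-\Phi_\delta(b)+\tfrac12(T_\delta a-T_\delta b)^2\le(a-b)\,T_\delta a\qquad\forall a,b\in\R .
\]
Let $z_\varepsilon,g_\varepsilon$ be mollifications of $z,g$. Take $a=z_\varepsilon(x)$ and $b=z_\varepsilon(y)$, and integrate against $K(x-y)\,dy$ in the principal value sense. This is legitimate because $z_\varepsilon$ and $\Phi_\delta(z_\varepsilon)$ are bounded and $C^{1,1}$. Multiplying by $\xi_r(x)$ and integrating, we get for small $\varepsilon$
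\[
\int\Phi_\delta(z_\varepsilon)\,\cL\xi_r+\cE_r(T_\delta z_\varepsilon)\le\int\xi_r\,T_\delta(z_\varepsilon)\,g_\varepsilon .
\]
As $\varepsilon\to0$, $z_\varepsilon\to z$ in $L^1$ and a.e., and $g_\varepsilon\to g$ in $L^1(B_{2r})$. We conclude by Fatou's lemma and the bound $|T_\delta v|\le\min\{|v|,\delta\}$.
\end{proof}

The first term in \eqref{kato} is the derivative in $r$ of a positive average of $\Phi_\delta(z)$. This yields our monotonicity formula.

\begin{lem}\label{l:mono}
Let $v\in\cV$ with $I(v)<\infty$. For $0<r\le R$ and $\delta>0$,
\begin{equation}\label{mono}
c\fint_{B_r}\Phi_\delta(v)+\big(\cE_r(T_\delta v)-I(v)\big)\int_r^Rt^{2s-d-1}\,dt\le C\delta\,\cM(v,R).
\end{equation}
\end{lem}
\begin{proof}
Let $\kappa(x):=\int_0^1t^{d-1}(\cL\xi)(tx)\,dt$. This function is smooth and bounded, and $d\,\kappa+x\cdot\nabla\kappa=\cL\xi$. It is also positive. Indeed $\kappa(0)=\cL\xi(0)/d>0$, and for $|x|=t>0$ radial symmetry and the antisymmetry of $\xi(x')-\xi(y)$ give
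\[
d\,|B_t|\,\kappa(x)=\int_{B_t}\cL\xi=\int_{B_t}\int_{B_t^c}(\xi(x')-\xi(y))K(x'-y)\,dy\,dx'>0 .
\]
With $z$ as in Lemma \ref{l:kato}, put $\Psi(t):=t^{-d}\int\Phi_\delta(z(x))\,\kappa(x/t)\,dx$. Since $\cL\xi_t=t^{-2s}(\cL\xi)(\cdot/t)$, inequality \eqref{kato} shows that for $r\le t\le R$
\[
\Psi'(t)=-t^{2s-d-1}\int\Phi_\delta(z)\,\cL\xi_t\ge t^{2s-d-1}\big(\cE_r(T_\delta v)-I(v)\big)-C\delta t^{2s-1}\sup_{B_{3R}}|\tau_Rv| .
\]
Integrate over $(r,R)$, and use $\Psi(r)\ge c\fint_{B_r}\Phi_\delta(v)$ and $\Psi(R)\le C\delta R^{-d}\int_{B_{4R}}|v|$.
\end{proof}

\begin{pro}\label{p:seq}
Let $v_n\in\cV$ satisfy $I(v_n)\le E<\infty$ and $v_n\to v$ a.e., with $v\in L^1_\loc$. If $\cM(v_n,R_n)=o(\omega(R_n))$ for some $R_n\to\infty$, then $v\in\Hs$.
\end{pro}
\begin{proof}
Fix $r$ and $\delta$. For large $n$, the integral $\int_r^{R_n}t^{2s-d-1}dt$ is at least a positive multiple of $\omega(R_n)$. Dividing \eqref{mono} by it and applying Fatou's lemma, we find $\cE_r(T_\delta v)\le E$. Letting $\delta,r\to\infty$ gives $\cE(v)\le E$, which suffices if $d\le2s$.

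If $d>2s$, then \eqref{mono} also gives $\fint_{B_r}\Phi_\delta(v)\le CEr^{2s-d}$. Letting $\delta\to\infty$ we get $r^{-2s}\int_{B_r}v^2\le CE$. By \eqref{sob}, rescaled to $B_r$, the norm of $v$ in $L^{2d/(d-2s)}(B_r)$ is bounded independently of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Lemma \ref{l:BB} gives (a)$\Rightarrow$(b) and the final identity. Estimate \eqref{bc} gives (b)$\Rightarrow$(c). Proposition \ref{p:seq} with $v_n=v$ gives (c)$\Rightarrow$(a).
\end{proof}

\begin{oss}\label{r:lower}
Suppose only that $\rho\ge c|x|^{-d-p(2s-d)_+}$ near infinity. By H\"older's inequality every $v\in X$ is negligible, so \eqref{ibp} holds in $X$. This already covers the positive assertion of Theorem \ref{t:main} for power weights.
\end{oss}

\section{Fractional Laplacians and nonlocal tails}\label{s:tail}

For an oscillating weight, a function in $X$ is known to be small only near certain scales. The next estimate controls $\cM$ at such a scale. The essential points are that $N$ is arbitrary, and that far away it is enough to control either $v$ or $\cL v$. For $v\in\cV$ let $b_k:=2^{2sk}\fint_{A_k}|\cL v|$.

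\begin{pro}\label{p:tail}
For every integer $N\ge2$ there are $J\in\mathbb N$ and $C>0$, depending only on $d,s,N$, such that for all $v\in\cV$ and all $k$
\begin{multline}\label{tail}
\cM(v,2^k)\le C\Big(\sum_{|j|\le J}a_{k+j}+b_k+2^{k(s-d/2)}I(v)^{1/2}\\
+\min\Big\{\sum_{j\ge0}2^{-Nj}a_{k+j},\ \sum_{j\ge0}2^{-Nj}b_{k+j}\Big\}\Big).
\end{multline}
\end{pro}
\begin{proof}
Replacing $v$ by $v(2^k\,\cdot)$, we may assume $k=0$. Write $f:=\cL v$, $z:=v\mathbf 1_{B_4}$ and $\tau:=\tau_1v$, which is smooth in $B_4$. Let $\|\cdot\|$ be the supremum norm on $B_3$, and let $Q$ be the minimum in \eqref{tail}.

\smallskip
\emph{Step 1: $\|\tau\|\le C(\int_{B_4}|v|+b_0+\|D^N\tau\|)$.}
Let $P$ be the Taylor polynomial of $\tau$ at $0$ of degree $N-1$, so that $\|\tau-P\|\le C\|D^N\tau\|$. Fix a nonzero $0\le\chi\in\cD$ supported in $A_0$, and test the equation $\cL z=f+\tau$ with $\chi P$:
\[
\int\chi P^2=\int z\,\cL(\chi P)-\int f\chi P+\int\chi P\,(P-\tau).
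\]
All norms on polynomials of degree less than $N$ are equivalent. So the left side is at least $c\|P\|^2$, while the right side is at most $C\|P\|(\int_{B_4}|v|+b_0+\|D^N\tau\|)$.

\smallskip
\emph{Step 2: $\|D^N\tau\|\le C(\int_{B_{16}}|v|+Q)$.}
Differentiation under the integral gives $\|D^N\tau\|\le C\sum_{j\ge0}2^{-Nj}a_j$. It remains to prove the bound with $\sum_{j\ge0}2^{-Nj}b_j$, which we may suppose finite.

The function $\cL(a^2-|x|^2)_+^s$ is a positive constant in $B_a$ \cite{G}. Taking $a=3/16$ and mollifying, we find $u\in\cD$ supported in $B_{1/4}$ with $\cL u=C_{d,s}$ in $B_{1/8}$. Its Kelvin transform $U(y):=|y|^{2s-d}u(y/|y|^2)$ is smooth, vanishes in $B_4$, and obeys $|D^jU(y)|\le C_j(1+|y|)^{2s-d-j}$. Moreover
\[
\cL U(y)=|y|^{-d-2s}(\cL u)(y/|y|^2)=K(y)\qquad\text{for }|y|>8 .
\]
The first identity is \cite[Proposition A.1]{RS}. It follows by a change of variables from the fact that $\cL|y|^{2s-d}=0$ away from the origin, which is true for all $d$ and $s$.

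Fix $x\in B_3$ and a multi-index $\nu$ with $|\nu|=N$, and set $\psi(y):=(\partial^\nu U)(x-y)$. Then $\psi$ vanishes in $B_1$ and $|\psi(y)|\le C|y|^{2s-d-N}$. Furthermore $|\cL\psi|\le C$, and $\cL\psi(y)=(\partial^\nu K)(x-y)$ for $|y|>11$.

We claim that $\int v\cL\psi=\int f\psi$. For $j\ge0$, the piece $\psi_j:=(\xi_{2^{j+1}}-\xi_{2^j})\psi$ equals $2^{j(2s-d-N)}\vartheta_j(\cdot/2^j)$, where the $\vartheta_j$ vanish outside $B_4$ and are bounded in $C^2$. Hence
\[
|\cL\psi_j(y)|\le C2^{-j(d+N)}(1+2^{-j}|y|)^{-d-2s}\le C2^{j(2s-N)}(1+|y|)^{-d-2s}.
\]
This is summable in $j$ because $N>2s$. We may therefore let $n\to\infty$ in the identity $\int v\cL(\xi_{2^n}\psi)=\int f\xi_{2^n}\psi$, which proves the claim. It follows that
\[
|\partial^\nu\tau(x)|\le\Big|\int f\psi\Big|+C\int_{B_{16}}|v|\le C\sum_{j\ge0}2^{-Nj}b_j+C\int_{B_{16}}|v| .
\]

\smallskip
\emph{Step 3: the mass near the origin.}
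Let $\theta\in(0,1)$. We have $\cL\xi_\theta\ge c\theta^{-2s}$ in $B_\theta$ and $|\cL\xi_\theta|\le C\theta^{-2s}$ everywhere. Thus \eqref{kato} with $r=\theta$ and $R=1$ gives
\[
\int_{B_\theta}\Phi_\delta(v)\le C\Big(\delta\int_{B_4\setminus B_\theta}|v|+I(v)+\delta\theta^d\|\tau\|\Big).
\]
Use $\Phi_\delta(t)\ge\delta|t|-\delta^2/2$, divide by $\delta$, and optimise in $\delta$. We obtain
\[
\int_{B_\theta}|v|\le C\Big(\int_{B_4\setminus B_\theta}|v|+I(v)^{1/2}+\theta^d\|\tau\|\Big),
\]
with $C$ independent of $\theta$. Insert this into Steps 1 and 2, and choose $\theta=2^{-J}$ with $J\ge4$ so large that the term $\theta^d\|\tau\|$ can be absorbed. Then both $\|\tau\|$ and $\int_{B_4}|v|$ are bounded by $C(\int_{B_{16}\setminus B_\theta}|v|+b_0+I(v)^{1/2}+Q)$. This is \eqref{tail}.
\end{proof}

\section{Slowly decaying weights}\label{s:div}

Here we prove Theorem \ref{t:main}(i). The following lemma selects the scales at which Proposition \ref{p:tail} will be applied.

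\begin{lem}\label{l:sel}
Let $\sigma\in\{1,-1\}$ and $\Lambda\ge1$. Let $\lambda_k>0$, defined for large $k$, satisfy $\lambda_{k+\sigma}\le\Lambda\lambda_k$, $\sum\lambda_k^p=\infty$ and $\liminf\lambda_k=0$. For every $J\ge1$ there are $M>0$ and a set $S$ of indices such that $\sum_{k\in S}\lambda_k^p=\infty$ and
\[
\lambda_k\le M,\qquad\lambda_{k+j}\ge\lambda_k/M\qquad\text{for all }k\in S,\ |j|\le J .
\]
\end{lem}
\begin{proof}
Put $\ell_i:=\lambda_{2Ji}$ and $\Gamma:=\Lambda^{2J}$. For $m$ between $2Ji$ and $2J(i+\sigma)$,
\begin{equation}\label{between}
\Gamma^{-1}\ell_{i+\sigma}\le\lambda_m\le\Gamma\ell_i .
\end{equation}
Hence $\sum\ell_i^p=\infty$ and $\liminf\ell_i=0$. Let $\mathcal I:=\{i:\ \ell_i\le1,\ \ell_{i+\sigma}\ge\ell_i/2\}$. We claim that $\sum_{\mathcal I}\ell_i^p=\infty$.

Suppose not. Then $\Gamma\ell_i\le1$ for all large $i\in\mathcal I$. Consequently, for all large $i$, whether in $\mathcal I$ or not, $\ell_i\le1$ implies $\ell_{i+\sigma}\le1$. Since $\ell_i\le1$ infinitely often, it follows for either sign of $\sigma$ that $\ell_i\le1$ for all large $i$. For such $i$,
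\[
\ell_{i+\sigma}^p\le2^{-p}\ell_i^p+\Gamma^p\ell_i^p\,\mathbf 1_{\mathcal I}(i).
\]
Summing over $i_0\le i\le n$ gives $(1-2^{-p})\sum_{i=i_0}^n\ell_i^p\le1+\Gamma^p\sum_{\mathcal I}\ell_i^p$ for every $n$, a contradiction.

By \eqref{between}, the set $S:=\{2Ji+\sigma J:\ i\in\mathcal I\}$ and $M:=2\Gamma^2$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $v\in X$. By Theorem \ref{t:free} it suffices to verify (b) or (c). All indices below are large, so that $\rho$ and $\rho'$ are integrable on $A_k$ by \eqref{H}. Set
\[
\lambda_k:=\omega_k\Big(\int_{A_k}\rho\Big)^{1/p},\qquad\alpha_k:=\Big(\int_{A_k}|v|^p\rho\Big)^{1/p},\qquad\beta_k:=\Big(\int_{A_k}|\cL v|^{p'}\rho'\Big)^{1/p'}.
\]
Then $(\alpha_k)\in\ell^p$ and $\beta_k\to0$, and \eqref{D} says that $\sum\lambda_k^p=\infty$. H\"older's inequality gives $(\fint_{A_k}\rho)(\fint_{A_k}\rho')^{p-1}\ge1$, so \eqref{H} implies $\lambda_{k+\sigma}\le\Lambda\lambda_k$ for some $\Lambda\ge1$. Using H\"older's inequality again, together with \eqref{H} and the bound $2^{k(2s-d)}\le C\omega_k^2$ from \eqref{om}, we get
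\begin{equation}\label{ab}
\frac{a_k}{\omega_k}\le C\frac{\alpha_k}{\lambda_{k+\sigma}},\qquad\frac{b_k}{\omega_k}\le C\beta_k\lambda_k .
\end{equation}
If $\liminf\lambda_k>0$, then $v$ is negligible and we are done.

Otherwise, fix $N\ge2$ with $2^N\ge4\Lambda$, and let $J$ be given by Proposition \ref{p:tail}. Let $S,M$ be given by Lemma \ref{l:sel} with $J+1$ in place of $J$. The sequence $\tilde\alpha_k:=\sum_{j\ge-J}2^{-j}\alpha_{k+j}$ is in $\ell^p$, whereas $\sum_S\lambda_k^p=\infty$. So $\tilde\alpha_k/\lambda_k\to0$ along some sequence $k\to\infty$ in $S$. Along that sequence, \eqref{ab} and \eqref{om} give
\[
\frac1{\omega_k}\Big(\sum_{|j|\le J}a_{k+j}+b_k+2^{k(s-d/2)}I(v)^{1/2}\Big)\le C\Big(\frac{\tilde\alpha_k}{\lambda_k}+\beta_k\Big)+o(1)\to0 .
\]
For the last term in \eqref{tail}, recall that $\omega_{k+j}\le2^j\omega_k$ for $j\ge0$. If $\sigma=1$, then $\lambda_{k+j}\le\Lambda^jM$, and therefore
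\[
\omega_k^{-1}\sum_{j\ge0}2^{-Nj}b_{k+j}\le C\sum_{j\ge0}2^{-j}\beta_{k+j}\to0 .
\]
If $\sigma=-1$, then $\lambda_{k+j-1}\ge\Lambda^{-j}\lambda_{k-1}\ge\Lambda^{-j}\lambda_k/M$, and therefore
\[
\omega_k^{-1}\sum_{j\ge0}2^{-Nj}a_{k+j}\le C\,\tilde\alpha_k/\lambda_k\to0 .
\]
In both cases $\cM(v,2^k)=o(\omega_k)$ along the sequence, which is (c).
\end{proof}

\section{Rapidly decaying weights}\label{s:conv}

Let $G$ be the fundamental solution of $\cL$ \cite{Bu}. If $d\ne2s$, it is a nonzero multiple of $|x|^{2s-d}$, positive when $d>2s$. If $d=2s$, it is $-\pi^{-1}\log|x|$. We need two known facts.

First, every $u\in\cT$ with $\cL u=0$ in $\R^d$ is affine, and is constant if $s\le\frac12$ \cite[Theorem 1.1]{F}.

Second, the potential $G*(a^2-|\cdot|^2)_+^{-s}$ is constant in $B_a$. For $d>2s$ see \cite[Appendix]{L}. For $d=1$ and $s>\frac12$ this follows by analytic continuation in $s$ of the identity
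\[
\int_{-1}^1|x-y|^{2s-1}(1-y^2)^{-s}\,dy=\frac{\pi}{\sin\pi s},\qquad|x|<1 .
\]
For $d=2s=1$ it is the equilibrium property of the arcsine law.

\begin{lem}\label{l:pot}
If $\int\omega|f|<\infty$, then $G*f\in\cT$, $\cL(G*f)=f$, and $G*f-(\int f)\,G$ is negligible.
\end{lem}
\begin{proof}
The first two claims follow from Fubini's theorem and the estimate
\[
\int|G(x-y)|(1+|x|)^{-d-2s}\,dx\le C\omega(y).
\]
For the third, let $R\ge1$ and $g_R(y):=\fint_{B_R}|G(x-y)-G(x)|\,dx$. If $d>2s$, then $g_R\le CR^{2s-d}$. If $d=2s$, then $g_R(y)=g_1(y/R)\le C\omega(y)$. If $d<2s$, then $g_R(y)\le C|y|^{2s-1}$. In every case $\int g_R|f|=o(\omega(R))$.
\end{proof}

Note that $G$ is negligible when $d>2s$. When $d\le2s$, constants are negligible and $G$ differs from a nonzero multiple of $\omega$ by a negligible function.

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Choose $R$ with $\int_{B_R^c}\omega^p\rho<\infty$. We take $W:=c_0-G*\phi$, with $\phi\ge0$ bounded, compactly supported and nonzero. Such a function is continuous and satisfies $|W|\le C\omega$ and $\cL W=-\phi$.

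If $\rho\in L^1_\loc$, let $c_0=1$ and let $\phi$ be the indicator of a bounded set of positive measure on which $\rho$ is bounded away from zero. If $\rho'\in L^1_\loc$, let $\phi$ be a mollification of $(a^2-|\cdot|^2)_+^{-s}$ with $a>R$, chosen so that $G*\phi$ is constant in $B_R$. Let $c_0$ be that constant, so that $W=0$ in $B_R$. In both cases $W\in X$, and $c_0>0$ if $d>2s$.

By Lemma \ref{l:pot}, $W-\mu\omega$ is negligible for some $\mu\ne0$. So $W\notin\Hs$ by Lemma \ref{l:BB}. If $d\le2s$, this means that $\cE(W)=\infty$. If $d>2s$, Theorem \ref{t:free} applies to the negligible function $G*\phi$ and gives
\[
\cE(W)=\int\phi\,(G*\phi)=\int W\cL W+c_0\int\phi\ne\int W\cL W .
\]

Finally, a weight as in \eqref{power} satisfies \eqref{H}, and one of $\rho,\rho'$ is locally integrable. It satisfies \eqref{D} exactly when $\gamma\le d+p(2s-d)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:codim} (value of $n(\rho)$)]
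If \eqref{D} holds, then $n(\rho)=0$ by Theorem \ref{t:main}. Otherwise $\omega\in L^p_\rho$, and hence $\int\omega|\cL v|<\infty$ for every $v\in X$. By Lemma \ref{l:pot} and the Liouville theorem, $v-G*\cL v$ is affine. So there are $\mu\in\R$ and $e\in\R^d$, with $e=0$ if $s\le\frac12$, such that
\[
v-\mu\,\omega-e\cdot x\quad\text{is negligible}.
\]
The pair $(\mu,e)$ is unique and depends linearly on $v$. By Theorem \ref{t:free}, the kernel of $v\mapsto(\mu,e)$ is $X^0$. The function $W$ above shows that the range contains $\R\times\{0\}$.

If $e\ne0$ for some $v\in X$, then $a_k(v)\ge c2^k$ for large $k$. The first inequality in \eqref{ab}, which uses only \eqref{H}, then gives $2^{kp}\int_{A_{k+\sigma}}\rho\le C\alpha_k^p$. Hence $\int|x|^p\rho<\infty$. Conversely, if $s>\frac12$ and this integral is finite, then all linear functions belong to $X$ and the range is $\R\times\R^d$.
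\end{proof}

\section{Arbitrary weights and self-adjointness}\label{s:arb}

We begin by showing that \eqref{D} alone does not imply \eqref{ibp}.

\begin{pro}\label{p:cex}
For all $d$, $s$, $p$ there are a weight satisfying \eqref{S} and \eqref{D}, and a function $v\in X$, such that $v\cL v=0$ a.e.\ and $\cE(v)=\infty$.
\end{pro}
\begin{proof}
Let $v:=(x_1)_+^s$. On the line, $\cL t_+^s$ vanishes for $t>0$ \cite[Proposition 3.1]{RS}, and it is a homogeneous distribution of degree $-s>-1$. It has therefore no part supported at the origin. Integrating out the other variables, we find $\cL v=-c|x_1|^{-s}\mathbf 1_{\{x_1<0\}}$ in $\R^d$. Thus $v\cL v=0$, and $\cE(v)=\infty$ by homogeneity. Take
\[
\rho:=(1+|x|)^{-\gamma}\ \text{ for }x_1>0,\qquad\rho:=|x_1|^{-s}(1+|x|)^m\ \text{ for }x_1<0,
\]
with $d+ps<\gamma<d+2ps$ and $m$ large. The lower bound on $\gamma$ gives $v\in L^p_\rho$, and the upper bound gives \eqref{S}. On $\{x_1<0\}$ the function $|\cL v|^{p'}\rho'$ is a multiple of $|x_1|^{-s}(1+|x|)^{-m(p'-1)}$, which is integrable. So $v\in X$. Condition \eqref{D} is clear.
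\end{proof}

To bound $n(\rho)$ we use, for $R>0$, the norms
\[
\nr{v}_R:=\int|v(Rx)|(1+|x|)^{-d-2s-1}\,dx+R^{2s}|\tau_Rv(0)|
\]
on $\cT$. They satisfy $\nr{v(R\,\cdot)}_\theta=\nr{v}_{\theta R}$. Since $|K(x-y)-K(y)|\le C|y|^{-d-2s-1}$ for $|x|<3$ and $|y|\ge4$, we have
\begin{equation}\label{norms}
c\,\cM(v,R)\le\nr{v}_R\le CR^{2s}\int|v|(1+|x|)^{-d-2s}\qquad\forall R\ge1 .
\end{equation}

\begin{lem}\label{l:cover}
Let $\theta:=2^{-d-6}$. The set $\mathcal K:=\{u\in\cV:\ \nr{u}_1\le1,\ I(u)\le1\}$ is the union of finitely many subsets of $\nr{\cdot}_\theta$-diameter at most $\theta^{2s}/2$.
\end{lem}
\begin{proof}
Let $u\in\mathcal K$ and $\delta\ge1$. By \eqref{kato} with $r=R=1$ and \eqref{norms}, we have $\cE_1(T_\delta u)\le C\delta$. Also $\int_{B_1}(T_\delta u)^2\le C\delta$. So \eqref{sob} gives $|B_1\cap\{|u|>\delta\}|\le C\delta^{-q/2}$. As $q>2$, it follows that $T_\delta u\to u$ in $L^1(B_1)$ as $\delta\to\infty$, uniformly on $\mathcal K$. For fixed $\delta$ the truncations are bounded in $H^s(B_1)$. Hence $\mathcal K$ is totally bounded in $L^1(B_1)$. In addition, the linear functional $F(u):=\int_{B_1^c}uK$ is bounded on $\mathcal K$.

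For any $u\in\cT$, a change of variables gives
\begin{align*}
\nr{u}_\theta&=\theta^{2s+1}\int|u(y)|(\theta+|y|)^{-d-2s-1}\,dy+\theta^{2s}|\tau_\theta u(0)|\\
&\le C_\theta\big(\|u\|_{L^1(B_1)}+|F(u)|\big)+2^{d+3}\theta^{2s+1}\nr{u}_1 .
\end{align*}
On differences of elements of $\mathcal K$, the last term is at most $\theta^{2s}/4$. By the first paragraph, $\mathcal K$ splits into finitely many pieces such that the other term is at most $\theta^{2s}/4$ on differences within each piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:codim} (uniform bound)]
Let $\mathcal N=\mathcal N(d,s)$ be the number of subsets in Lemma \ref{l:cover}. Let $V\subset X$ be a subspace of finite dimension $n\ge1$ with $V\cap\Hs=\{0\}$. We show that $2^n\le\mathcal N$.

Endow $V$ with the norm $|v|_V:=\|v\|_{L^p_\rho}+\|\cL v\|_{L^{p'}_{\rho'}}$, so that $I(v)\le|v|_V^2$. There is $c_V>0$ such that
\[
\nr{v}_R\ge c_V\,\omega(R)\,|v|_V\qquad\text{for all $v\in V$ and all large $R$}.
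\]
Indeed, otherwise \eqref{norms} yields unit vectors $v_j\in V$ and radii $R_j\to\infty$ with $\cM(v_j,R_j)=o(\omega(R_j))$. A subsequence converges in $V$, and hence a.e., to a unit vector. That vector lies in $\Hs$ by Proposition \ref{p:seq}, which is impossible.

Let $\mathsf B_R$ be the closed unit ball of $(V,\nr{\cdot}_R)$. By \eqref{om} there is $R_0\ge1$ such that, for $R\ge R_0$ and $v\in\mathsf B_R$,
\[
I(v(R\,\cdot))=R^{2s-d}I(v)\le R^{2s-d}(c_V\,\omega(R))^{-2}\le1 .
\]
Thus $v(R\,\cdot)\in\mathcal K$. By Lemma \ref{l:cover}, $\mathsf B_R$ is covered by $\mathcal N$ translates of $\frac12\theta^{2s}\mathsf B_{\theta R}$. Fix a Lebesgue measure on $V$ and iterate:
\[
\operatorname{vol}\mathsf B_{\theta^{-j}R_0}\le\big(\mathcal N\,2^{-n}\theta^{2sn}\big)^j\operatorname{vol}\mathsf B_{R_0}\qquad\forall j\ge1 .
\]
On the other hand, the upper bound in \eqref{norms} gives $\operatorname{vol}\mathsf B_{\theta^{-j}R_0}\ge c\,\theta^{2snj}$, with $c>0$ independent of $j$. Letting $j\to\infty$ we obtain $2^n\le\mathcal N$.
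\end{proof}

\begin{proof}[Proof of Theorem \ref{t:op}]
Let $H:=L^p_\rho\cap\Hs$, with norm $\|u\|_{L^p_\rho}+\cE(u)^{1/2}$. By Fatou's lemma and the Sobolev inequality, $H$ identifies with a closed subspace of $L^p_\rho\times L^2(K(x-y)\,dx\,dy)$. So it is a reflexive Banach space, and it contains $\cD$.

A solution $h\in L^p_\rho$ of \eqref{liou} belongs to $X$. If \eqref{ibp} holds in $X$, then $\cE(h)+\int|h|^p\rho=0$, and so $h=0$. Conversely, given $v\in X$, let $u$ minimise the continuous, convex and coercive functional
\[
u\mapsto\tfrac12\cE(u)+\tfrac1p\int|v-u|^p\rho-\int u\,\cL v
\]
on $H$. Its Euler--Lagrange equation, tested on $\cD$, says that $h:=v-u$ solves \eqref{liou}. If the only solution is zero, then $v=u\in\Hs$. Hence $X=X^0$, and Theorem \ref{t:free} gives \eqref{ibp}.

Now let $p=2$. The definition of $\cL$ on $\cT$ shows that $(A|_\cD)^*=A$. The form $\cE$ on $H$ is densely defined and closed, and it does not increase under normal contractions. So it is a Dirichlet form in $L^2_\rho$. Let $A_{\cE}$ be the associated nonnegative self-adjoint operator. Testing with $\cD$ gives $A_{\cE}\subset A|_{X^0}$, and Lemma \ref{l:BB} gives the reverse inclusion. Thus $A+1$ maps $X^0$ bijectively onto $L^2_\rho$, and
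\[
X=X^0\oplus\ker(A+1).
\]
Since $A|_\cD$ is nonnegative, both of its deficiency indices equal $\dim\ker(A+1)=n(\rho)$. Finally, $A$ extends the self-adjoint operator $A_{\cE}$, so it is self-adjoint exactly when $X=X^0$. Theorem \ref{t:codim} gives the remaining assertions.
\end{proof}

As in \cite{M}, whenever $n(\rho)=0$ it follows that $-A$ generates a Markov semigroup. This semigroup extends to a contraction semigroup on $L^r_\rho$ for $1\le r\le\infty$, analytic for $1<r<\infty$ \cite[Theorems 1.4.1, 1.4.2]{Da}.

\end{document}
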